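\documentclass[11pt,envcountsect]{llncs}
\usepackage{amsmath,amssymb,times,a4wide}

\newcommand{\reals}{\mathbb{R}}
\def\Exp{\mathbb{E}}
\def\dist{\mathrm{dist}}
\def\rad{\mathrm{rad}}
\def\eps{\varepsilon}

\title{Limits of Strategyproof Facility Location:\\
Convex Cost Functions and Universal Strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-Facility Location games on the real line, where the cost of each of the $n$ agents is an increasing function of his distance to the closest facility. For every $k$ and every concave cost function, the {\sc Equal Cost} mechanism of Fotakis and Tzamos is group strategyproof in expectation and approximates {\sc Max Cost} within a factor of $2$. We prove that both concavity and the use of expectations are essential.

Let $k \geq 3$ and $n \geq k+40$. Our main result is that for every differentiable strictly convex cost function of at most exponential growth, no randomized group strategyproof mechanism has a bounded approximation ratio. Hence, for the cost function $d^p$, such a mechanism exists if and only if $p \leq 1$. We also prove that no universally strategyproof mechanism has a bounded approximation ratio, even for the linear cost function. So the best ratio for {\sc Max Cost} jumps from at most $2$ to unbounded when strategyproofness is required for every outcome of the random choices. Neither theorem assumes anonymity, continuity, or invariance. For two facilities, both classes of mechanisms have a ratio of $\Omega(n)$ for {\sc Social Cost}. Finally, no constant ratio for {\sc Max Cost} holds for all $k$ beyond the line: we show lower bounds of $2k-\eps$ on trees and $\sqrt{k}-\eps$ in Euclidean spaces of high dimension.
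\end{abstract}

{\bf Keywords:} Algorithmic Mechanism Design; Social Choice; Facility Location Games

\pagestyle{plain}

\section{Introduction}
\label{s:intro}

In a \emph{$k$-Facility Location game}, $n$ agents announce their preferred points on the real line, and a \emph{mechanism} responds, without payments, with $k$ facility locations. An agent at distance $d$ from the closest facility incurs a cost of $c(d)$, for a given increasing function $c$. The mechanism is \emph{strategyproof} if no agent can lower his cost by lying, and \emph{group strategyproof} if no coalition can lower the cost of all its members. Its quality is measured by how well it approximates the optimal total cost ({\sc Social Cost}) or the optimal largest cost ({\sc Max Cost}). The least one can ask for is a \emph{bounded} approximation ratio, namely one that does not depend on the agents' locations. This requirement is the same for both objectives.

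For a randomized mechanism, the incentive conditions usually refer to expected costs, and so they depend on $c$. A stronger notion, going back to Nisan and Ronen \cite{NR01}, is \emph{universal strategyproofness}, which asks for a probability distribution over deterministic strategyproof mechanisms. Truthful reporting then remains optimal whatever the agent's cost function is, and even if he learns the random choices in advance.

\smallskip\noindent{\bf Previous Work.}
For one facility, the median mechanism and its generalizations are group strategyproof for all single-peaked preferences \cite{Moul80}. Procaccia and Tennenholtz \cite{PT13} initiated the study of approximation ratios. Their {\sc Two-Extremes} mechanism for two facilities is deterministic and group strategyproof, and has a ratio of $2$ for {\sc Max Cost} and $n-2$ for {\sc Social Cost}. Fotakis and Tzamos \cite{FT14} showed that the latter ratio is optimal for deterministic mechanisms, and that for $k \geq 3$, anonymous deterministic mechanisms have an unbounded ratio.

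Randomization overcomes these barriers. For the linear cost function and {\sc Social Cost}, Lu et al.\ \cite{LSWZ10} obtained a ratio of $4$ for two facilities, which was recently improved \cite{MP26,Jia26}. Aziz, Mackenzie, and Suzuki \cite{AMS26} and Jia \cite{Jia26} obtained ratios of $8$ and $6$ for three facilities. For arbitrary $k$, Fotakis and Tzamos \cite{FT16} proved that for every concave cost function, their {\sc Equal Cost} mechanism is group strategyproof and has a ratio of $2$ for {\sc Max Cost} and $n$ for {\sc Social Cost}. In all these results, the incentive guarantee is in expectation (see also Fig.~\ref{fig:summary}).

\begin{figure}[t]
\centerline{\begin{tabular}{|l|c|c|} \hline
 & $k=2$ & $k \geq 3$ \\ \hline
Strategyproof in expectation, linear cost & $O(1)$ \cite{LSWZ10} & $O(1)$ for $k=3$ \cite{AMS26,Jia26} \\ \hline
Group strategyproof, concave cost & $\leq n$ \cite{FT16} & $\leq n$ \cite{FT16} \\ \hline
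Group strategyproof, cost $d^p$ with $p>1$ & $\Theta(n)$ [{\bf here}] & $\infty$ [{\bf here}] \\ \hline
Universally strategyproof, linear cost & $\Theta(n)$ [{\bf here}] & $\infty$ [{\bf here}] \\ \hline
\end{tabular}}
\caption{\label{fig:summary}Approximability of {\sc Social Cost} on the line by randomized mechanisms. The entries $\infty$ hold for $n \geq k+40$, and apply to {\sc Max Cost} as well. In the entries $\Theta(n)$, the upper bound is given by {\sc Two-Extremes} \cite{PT13}.}
\end{figure}

\smallskip\noindent{\bf Motivation and Contribution.}
Fotakis and Tzamos \cite{FT16} asked whether a good approximation ratio is compatible with incentive guarantees as robust as those of the median, which hold for every cost function. They settled the concave case. For convex costs, they showed that their technique fails, and that the cost $e^d$ admits no bounded ratio even for one facility. That argument relies on exponential growth. It does not apply to polynomial costs, such as the squared distance, for which {\sc Two-Extremes} has a constant ratio for {\sc Max Cost}. They also left open mechanisms for agents with different cost functions, and an analogue of {\sc Equal Cost} in more general metric spaces.

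Our main result is a converse to their theorem (Theorem~\ref{th:convex}). For $k \geq 3$, $n \geq k+40$, and every differentiable strictly convex cost function of at most exponential growth, no randomized group strategyproof mechanism has a bounded ratio. The mechanism may be designed for the particular cost function. For $c(d)=d^p$, the two theorems give a dichotomy: the best ratio of a group strategyproof mechanism for {\sc Max Cost} is at most $2$ if $p \leq 1$, and is unbounded if $p>1$.

The natural way to accommodate different, and even unknown, cost functions is universal strategyproofness. Our second result rules this out. For the same $k$ and $n$, universally strategyproof mechanisms have an unbounded ratio, already for the linear cost function (Theorem~\ref{th:universal}). This does not follow from impossibility results for deterministic mechanisms. Each mechanism in the support may have an unbounded ratio, provided that it is unlikely to fail on any fixed instance.

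Both proofs send some agents to infinity and study the resulting games with fewer facilities (Section~\ref{s:tools}). An agent can always pretend to be far away, so he is entitled to whatever these games offer to his true location. This forces the mechanism to keep a facility exactly at the location of a large group of agents, which we call a wall. Next to a wall, the only remaining facility must go to the farthest agent. Hence, the facility of a pair of nearby agents is at its right member near a wall on the left, and at its left member near a wall on the right. For convex costs, the facility must then fall strictly between the two members at some intermediate position, and a third party located there gains by creating the second wall (Section~\ref{s:convex}). For universal strategyproofness, this argument fails, because a mechanism in the support may behave badly at exactly that position. We show instead that both ends of a pair can claim a facility, which leaves none for another agent (Section~\ref{s:universal}).

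In Section~\ref{s:extensions}, we show that for two facilities, both classes of mechanisms have a ratio of $\Omega(n)$ for {\sc Social Cost}. So the constant ratio of \cite{LSWZ10} cannot be achieved by a universally strategyproof mechanism. We also show that on trees and in Euclidean spaces of high dimension, the ratio for {\sc Max Cost} must grow with $k$, even if we only ask for strategyproofness in expectation.

Our results have two limitations. Theorem~\ref{th:convex} concerns group strategyproofness, and leaves plain strategyproofness open. Moreover, both main theorems need a constant number of agents beyond $k+1$.

\smallskip\noindent{\bf Other Related Work.}
The analysis of the facility locations that an agent can obtain, and of the threshold at which the facility of a nearby pair changes sides, comes from \cite{LSWZ10,FT14}. The deterministic parts of Lemmas~\ref{l:close}--\ref{l:dichotomy} adapt arguments of \cite{Moul80,BJ83,FT14}. We prove them in full, since we cannot assume a bounded ratio there. Tang, Yu, and Zhao \cite{TYZ20} used the deviation of all agents to the mean of a lottery to study one facility in strictly convex spaces. Aziz et al.\ \cite{ALSW22} studied universal strategyproofness for one facility. Our bounds beyond the line extend to many facilities the technique of repeatedly splitting a group of agents, used for one facility by Alon et al.\ \cite{AFPT10} and by Barak and Talgam-Cohen \cite{BT26}. We refer to \cite{CFLLW21} for a survey.

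\section{Notation, Definitions, and Preliminaries}
\label{s:prelim}

\noindent{\bf Instances.}
Each agent $i$ has a private location $x_i \in \reals$, and $\vec{x}$ denotes the profile of all locations. The cost function $c$ is public, continuous, strictly increasing, and unbounded, with $c(0)=0$. We call $c$ \emph{regular convex} if it is differentiable and strictly convex, and there is a constant $\Gamma$ with $c(d+1) \leq \Gamma c(d)$ for all $d \geq 1$. Examples are $d^p$, for $p>1$, and $e^d-1$.

\smallskip\noindent{\bf Mechanisms.}
A mechanism $F$ maps each profile $\vec{x}$ to a random set $F(\vec{x})$ of at most $k$ points. The cost of a location $y$ is $u_{\vec{x}}(y) = \Exp[c(\dist(y,F(\vec{x})))]$. A location, or an agent located there, is \emph{served} if its cost is $0$.

\smallskip\noindent{\bf Approximation Ratio.}
Let $\rad_j(\vec{x})$ be the least $r$ such that $j$ intervals of length $2r$ cover $\vec{x}$. The optimal {\sc Max Cost} is $c(\rad_k(\vec{x}))$. We say that $F$ has \emph{ratio} $R$ if
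\[ u_{\vec{x}}(x_i) \leq R\, c(\rad_k(\vec{x})) \qquad \text{for all $\vec{x}$ and all agents $i$.} \]
A $\rho$-approximation for the expected {\sc Max Cost} has ratio $\rho$, and a $\rho$-approximation for the expected {\sc Social Cost} has ratio $n\rho$. So it suffices to exclude a finite ratio in this sense.

\smallskip\noindent{\bf Strategyproofness.}
A mechanism is \emph{strategyproof} if $u_{\vec{x}}(x_i) \leq u_{\vec{x}'}(x_i)$ whenever $\vec{x}'$ differs from $\vec{x}$ only in the report of agent $i$. It is \emph{group strategyproof} if for every non-empty coalition and every $\vec{x}'$ that agrees with $\vec{x}$ outside the coalition, this inequality holds for some member $i$. It is \emph{universally strategyproof} if $F = F_\omega$, where $\omega$ is random and independent of the reports, and every $F_\omega$ is deterministic and strategyproof.

A \emph{block} is a set of agents with a common location. Changing one report at a time gives two standard consequences of strategyproofness (cf.\ \cite[Lemma~2.1]{LSWZ10}).
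\begin{description}
\item[(F1)] A block cannot decrease the cost of its location by misreporting.
\item[(F2)] A served location remains served if some agents move to it.
\end{description}

\noindent{\bf Limits.}
We write a set of at most $j$ points as an element of the compact space $(\reals \cup \{\infty\})^j$, padded with $\infty$. Then $\dist(y,S) \in [0,\infty]$ is continuous in $y$ and $S$. Limits of outcomes and of costs are taken along a fixed free ultrafilter on the positive integers, so that every sequence in a compact space converges.

\section{Far Limits, Walls, and Pinned Blocks}
\label{s:tools}

This section contains the part of the argument that is common to both main theorems.

\subsection{Rules and Far Limits}

In a limit of mechanisms, an event of vanishing probability may leave a positive expected cost. We therefore need a slightly more general object. A \emph{$j$-rule} assigns to each profile $\vec{x}$ a random set $S_{\vec{x}}$ of at most $j$ points and a \emph{surcharge} $\pi_{\vec{x}} : \reals \to [0,\infty)$. The cost of a location $y$ is
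\[ u_{\vec{x}}(y) = \Exp[c(\dist(y,S_{\vec{x}}))] + \pi_{\vec{x}}(y)\,. \]
A $j$-rule is \emph{unanimous} if it serves all agents whenever they occupy at most $j$ locations. From now on, every rule belongs to one of two classes.
\begin{itemize}
\item A \emph{convex rule} has a regular convex $c$, is group strategyproof, and has a finite ratio $R$ with respect to $\rad_j$. In particular, it is unanimous. Its surcharges satisfy
\begin{equation}\label{eq:surcharge}
\pi_{\vec{x}}(y') \leq \Gamma^{\lceil |y-y'| \rceil}\, \pi_{\vec{x}}(y) \qquad \text{for all } y, y'.
\end{equation}
So a surcharge that vanishes at one point vanishes everywhere.
\item A \emph{deterministic rule} has a non-random, possibly empty, set $S_{\vec{x}}$ and no surcharge, and is strategyproof and unanimous. We do not assume a finite ratio.
\end{itemize}

\begin{lemma}\label{l:limit}
Consider a convex $j$-rule and $q<j$ disjoint blocks. For each $m$, place the blocks at $p_1^m, \ldots, p_q^m$, and choose a shift $\xi_m$, so that all pairwise distances among $p_1^m, \ldots, p_q^m, \xi_m$ tend to infinity. For a profile $\vec{x}$ of the remaining agents, let $u^m_{\vec{x}}(y)$ be the cost of $y+\xi_m$ when each of them reports $x_i+\xi_m$. Then $u_{\vec{x}} = \lim_m u^m_{\vec{x}}$ is the cost function of a convex $(j-q)$-rule.
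\end{lemma}

\begin{proof}
Fix $\vec{x}$, and let $S^m$ and $\pi^m$ be the $m$-th set and surcharge, shifted back by $\xi_m$. Every agent, including those in the $q$ blocks, has cost at most $K = R\,c(\rad_{j-q}(\vec{x}))$. This gives the ratio of the limit. By the growth condition and (\ref{eq:surcharge}), $u^m_{\vec{x}}(y)$ is bounded in $m$ for each $y$. The limit is group strategyproof, since a coalition that strictly gains in the limit does so for some $m$.

Let $S$ be the limit of $S^m$ in distribution. Each agent has a facility within distance $T$ with probability at least $1-K/c(T)$. Hence, $S$ is almost surely non-empty. Moreover, each of the $q$ blocks takes a different facility to infinity, so $S$ almost surely has at most $j-q$ points.

Let $\chi_T(S) = \min\{1, \max\{0, \dist(0,S)-T\}\}$. The function $c(\dist(y,S))(1-\chi_T(S))$, taken to be $0$ when $S$ is empty, is bounded and continuous in $S$. Therefore,
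\[ u_{\vec{x}}(y) - \Exp[c(\dist(y,S))] = \lim_{T\to\infty} \lim_m \Big( \pi^m(y) + \Exp\big[c(\dist(y,S^m))\,\chi_T(S^m)\big] \Big)\,. \]
For fixed $y,y'$ and large $T$, both terms in the parentheses are nonnegative and satisfy (\ref{eq:surcharge}). So the left-hand side is a valid surcharge.
\qed\end{proof}

We call such a rule a \emph{far limit}, and say that the $q$ blocks are \emph{far}.

\subsection{One Free Facility}

A set $W$ of agents is \emph{pinned} if $0$ is served whenever $W$ is at $0$ and all other agents are in $[0,\infty)$. Suppose that $W$ is pinned in a $2$-rule, and keep it at $0$. Then there is no surcharge, one facility is at $0$, and the other is at some $Z \in \reals \cup \{\infty\}$. We refer to the agents outside $W$ as \emph{free}. The cost of a location $y>0$ is
\begin{equation}\label{eq:wall}
\Exp\big[c(\min\{y, |y-Z|\})\big]\,.
\end{equation}
We call this a \emph{wall rule} of \emph{range} $L=\infty$. We also use deterministic $3$-rules in which two fixed blocks at $0$ and $1$ are served for all reports of the free agents in $(0,1)$. Then (\ref{eq:wall}) holds for $y \in (0,L)$, for any $L \leq 1/2$, and we speak of a wall rule of range $L$. In both cases, $Z=a$ if all free agents are at $a \in (0,L)$. We use the same terms after a translation or a reflection of the line.

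A profile of a wall rule is \emph{close} if all free agents are in $(0,L)$ and the largest report is less than twice the smallest. For a $1$-rule, all profiles are close, all agents are free, and $Z$ denotes the facility.

\begin{lemma}\label{l:close}
On a close profile, there is no surcharge, and $Z$ is almost surely equal to a fixed point between the smallest and the largest report.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the smallest and the largest report. Let $w(y)=y$ for a wall rule and $w(y)=\infty$ for a $1$-rule. The distance of $y \in [a,b]$ to the nearest facility is $\min\{w(y),|y-Z|\}$, and $w(y)>b-a$.

For a convex rule, let $Z'$ be the point of $[a,b]$ nearest to $Z$, with $Z'=b$ if $Z=\infty$. Then $\min\{w(x_i),|x_i-Z|\} \geq |x_i-Z'|$, with equality only if $Z=Z'$. By Jensen's inequality,
\[ u_{\vec{x}}(x_i) \geq \Exp[c(|x_i-Z'|)] + \pi_{\vec{x}}(x_i) \geq c(|x_i - \Exp[Z']|)\,. \]
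The right-hand side is the cost of $i$ when all free agents report $\Exp[Z']$. By group strategyproofness, equality holds throughout for some $i$. Hence, $Z=Z'$, the surcharge vanishes, and by strict convexity, $Z'$ is constant.

For a deterministic rule, we use induction on the number of distinct reports. The base case is unanimity. If $Z>b$ or $Z=\infty$, then the distance of $a$ to the nearest facility exceeds $b-a$. By (F1), this remains true when the block at $a$ moves to the next reported location. So $Z \notin [a,b]$ in the new profile, contrary to the induction hypothesis. The case $Z<a$ is symmetric.
\qed\end{proof}

\begin{lemma}\label{l:noholes}
Let $z:[l,h]\to[l,h]$ satisfy $|y-z(y)| \leq |y-z(y')|$ for all $y,y'$. If $z(l)=l$ and $z(y) \geq y$ for all $y$, then $z$ is the identity. The same holds if $z(h)=h$ and $z(y) \leq y$ for all $y$.
\end{lemma}

\begin{proof}
Every value of $z$ is a fixed point, and $z(y)$ is a fixed point nearest to $y$. So the set of fixed points is closed. In the first case, it contains $l$ and $h$. If it had a gap $(l',h')$, a point slightly above $l'$ would be mapped to $l'$, a contradiction. The second case is symmetric.
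\qed\end{proof}

Consider a wall rule and a partition $(A,B)$ of its free agents into two non-empty sets. Let $z(a,b)$ be the value of $Z$ when $A$ is at $a$ and $B$ is at $b$. We call $a$ \emph{sticky} for $(A,B)$ if $z(a,b)=a$ for some $b$ with $a<b<\min\{2a,L\}$. The next lemma shows that if $B$ is ignored when it is close to $A$, then it is ignored at every distance.

\begin{lemma}\label{l:wall}
(i) A convex wall rule has no sticky point.
(ii) If $a$ is sticky for $(A,B)$ in a deterministic wall rule, then $z(a',b)=a'$ for all $a \leq a'<b<L$.
\end{lemma}

\begin{proof}
(i) Suppose that $z(a,b_0)=a$, with $a<b_0<2a$. Keep $A$ at $a$, and let $Z_b$ be the random facility when $B$ reports $b$. For $y>a$ and $b \geq b_0$, we let
\[ \psi_z(y) = c(y-a) - c(\min\{y,|y-z|\}), \quad G(b) = \Exp[\psi_{Z_b}(b)], \quad \eta(b) = \Exp[\min\{a,|Z_b-a|\}]\,. \]
So $G(b)$ is what $B$ gains relative to a facility at $a$. The functions $\psi_z$ are locally Lipschitz, uniformly in $z$. By (F1), $G(b)$ is the maximum of $\Exp[\psi_{Z_{b'}}(b)]$ over all reports $b'$. Hence, $G$ is continuous.

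We first show that $G(b) \geq \kappa\,\eta(b)$, where $\kappa = c(b_0-a)/a$. If $\eta(b)=0$, then $G(b)=0$. Otherwise, let $0<\theta<\min\{\eta(b),b-a\}$, and let both blocks report $a+\theta$. The cost of $A$ was at least $c(\eta(b))$, by Jensen's inequality, and it drops to $c(\theta)$. So $B$ does not gain, and by convexity,
\[ G(b) \geq c(b-a)-c(b-a-\theta) \geq \theta\,\frac{c(b-a)}{b-a} \geq \theta\,\frac{c(b_0-a)}{b_0-a}\,. \]
Since $\eta(b) \leq a$, we have $\min\{\eta(b),b-a\} \geq \eta(b)(b_0-a)/a$, and the claim follows.

Thus, the set $E=\{b \geq b_0 : \eta(b)=0\} = \{b \geq b_0 : G(b) \leq 0\}$ is closed and contains $b_0$. Let $b' \in E$. We claim that for all $b>b'$ sufficiently near $b'$, and all $z$,
\begin{equation}\label{eq:equi}
|\psi_z(b)-\psi_z(b')| \leq \tfrac{\kappa}{2} \min\{a,|z-a|\}\,.
\end{equation}
Let $\delta = \min\{a,b'-a\}/2$. If $|z-a|>\delta$, the uniform Lipschitz bound gives (\ref{eq:equi}). If $|z-a| \leq \delta$, then $\psi_z(y) = \int_a^z c'(y-v)\,dv$ for $y \geq b'$, and (\ref{eq:equi}) holds because $c'$ is uniformly continuous on compact intervals.

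A block at $b'$ does not gain by reporting $b$, so $\Exp[\psi_{Z_b}(b')] \leq 0$. With (\ref{eq:equi}), we obtain that $\kappa\,\eta(b) \leq G(b) \leq \kappa\,\eta(b)/2$, and thus $b \in E$. Therefore, $E=[b_0,\infty)$. But then the ratio of the rule implies $c(b-a) \leq R\,c(a/2)$ for all $b \geq b_0$, which is impossible.

\smallskip
(ii) Let $z(a,b_0)=a$, for some $b_0$ in $I=(a,\min\{2a,L\})$. We first show that $z(a,b)=a$ for all $b \in I$. Suppose that $z(a,b)=z_1>a$. By (F2) and Lemmas~\ref{l:close} and~\ref{l:noholes}, the map $y \mapsto z(a,y)$ is the identity on $[a,z_1]$. Then $B$, located at $b_0$, gains by reporting $\min\{b_0,z_1\}$, a contradiction.

Next, for each $b \in I$, Lemma~\ref{l:noholes} shows that $y \mapsto z(y,b)$ is the identity on $[a,b]$. So all points of $I$ are sticky. By iteration, all points of $[a,L)$ are sticky.

It remains to show that $z(a,b)=a$ for every sticky $a$ and all $b \in [2a,L)$. Keep $B$ at $b$, and let $\delta(y)$ be the distance of $A$ to the nearest facility when it is at $y$. By (F1), $\delta$ is $1$-Lipschitz, and by the above, it vanishes on $(b/2,b)$. If $\delta(a)>0$, there is some $y \in [a,b/2]$ with $0<\delta(y)<y/2$. Then $z(y,b) = y \pm \delta(y)$. If $z(y,b)>y$, then $B$, located at $3y/2$, gains by reporting $b$. If $z(y,b)<y$, then $B$, located at $b$, gains by reporting $y$. Hence, $\delta(a)=0$.
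\qed\end{proof}

\begin{lemma}\label{l:farthest}
Consider a wall rule with no sticky point, for any partition of its free agents.
\begin{itemize}
\item[(i)] On every close profile, $Z$ is the largest report.
\item[(ii)] Let the rule be deterministic. If a block is served at some point of $(0,L)$, then, with the other reports unchanged, it is served at every larger point of $(0,L)$. Consequently, $Z$ is the largest report on every profile in $(0,L)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $Z=z$ is less than the largest report $b$. We move all free agents not at $b$ to $z$. By (F2), $z$ is sticky.

(ii) By (F1), the set of points of $(0,L)$ at which the block is served is closed in $(0,L)$. Suppose that it misses some $b$ and contains a smaller point. Let $l$ be its largest point below $b$, and place the block at some $y>l$ with $y<2l$ and $2y-l<b$. By (F1), $Z \in [l,2y-l]$. By (F2), the block would be served at $Z$, so $Z=l$. Moving all other free agents to $l$ shows that $l$ is sticky, a contradiction.

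The last claim follows by induction on the number of distinct reports. The rightmost block would be served at the second largest report, and hence it is served at its own.
\qed\end{proof}

\subsection{Pinned Blocks}
\label{s:pins}

We next show that pinned sets exist. In a $1$-rule, we call a set of agents \emph{left} if it is pinned, and \emph{right} if it is pinned in the reflected rule. Both properties are inherited by supersets.

\begin{lemma}\label{l:dichotomy}
For every partition $(T,T')$ of the agents of a $1$-rule into two non-empty sets, $T$ is left or $T'$ is right.
\end{lemma}

\begin{proof}
Let $z(a,b)$ be the facility when $T$ is at $a$ and $T'$ is at $b$. If $T$ is not left, then by Lemma~\ref{l:close}, some profile with $T$ at $0$ has its facility at a point $b>0$. By (F2), $z(0,b)=b$. Similarly, if $T'$ is not right, then $z(a,0)=a$ for some $a<0$. Suppose that both hold, and let $t=z(a,b)$. If $t \leq 0$, then by (F2) and Lemma~\ref{l:noholes}, the map $y \mapsto z(y,b)$ is the identity on $[t,b]$, which contradicts $z(0,b)=b$. The case $t \geq 0$ is symmetric.
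\qed\end{proof}

Now let $k \geq 3$ and $n \geq k+40$. We set aside $k-3$ \emph{extra} agents and an agent $0$. The set $V$ of the remaining agents has at least $41$ elements. We consider the following limits of a mechanism, as an integer $J$ tends to infinity.
\begin{itemize}
\item In the $3$-rule $f$, the extra agents are at $3J, 4J, \ldots, (k-1)J$.
\item In the $2$-rule $h_s$, where $s \in V$, agent $s$ is in addition at $2J$.
\item In the $1$-rule $\varphi_s$, agent $s$ is at $2J$ and agent $0$ is in addition at $J$.
\end{itemize}
In the convex case, these rules are given by Lemma~\ref{l:limit}. In the deterministic case, we construct them in Lemma~\ref{l:sample}. Since agents $s$ and $0$ may report $2J$ and $J$, the cost functions satisfy
\begin{equation}\label{eq:spare}
u^{f}_{\vec{x}}(x_s) \leq u^{h_s}_{\vec{x}_{-s}}(x_s)
\qquad\text{and}\qquad
u^{h_s}_{\vec{x}}(x_0) \leq u^{\varphi_s}_{\vec{x}_{-0}}(x_0)\,.
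\end{equation}

\begin{lemma}\label{l:pins}
Let $f$, $h_s$, $\varphi_s$ be rules of the same class that satisfy (\ref{eq:spare}). Possibly after reflecting the line, the agents of $f$ can be partitioned into sets $W,P,A,B,Y$, with $|P|=|A|=1$ and $|B|=|Y|=2$, so that the following hold for some $s \in B$ and $s' \in Y$.
\begin{itemize}
\item[(i)] $W$ is pinned in $f$, in $h_s$, and in $h_{s'}$.
\item[(ii)] Suppose that the wall rules $h_s$ and $h_{s'}$ have no sticky point. Let $W$ be at $0$, let the other agents be in $(0,\infty)$, and let $B$ or $Y$ be at the largest location. Then $f$ serves that location, provided that the rules are deterministic or that the agents outside $W$ form a close profile.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $v \in V$, and recall that the agents of $\varphi_v$ are $V \setminus \{v\}$. If the complement of every set of at most six agents is left in $\varphi_v$, we say that $v$ has type \emph{left}, and let $D_v=\emptyset$. Otherwise, we say that $v$ has type \emph{right}, and let $D_v$ be a set of at most six agents whose complement is not left. By Lemma~\ref{l:dichotomy}, $D_v$ is right. In both cases, if $|C| \leq 6$ and $C \cap D_v = \emptyset$, then $V \setminus (C \cup \{v\})$ is left or right in $\varphi_v$, according to the type of $v$.

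At least $21$ agents have the same type. Let $s''$ be one of them, and take $14$ others outside $D_{s''}$. Of the $91$ pairs $\{s,s'\}$ among these, at most $84$ have $s \in D_{s'}$ or $s' \in D_s$. We fix one of the remaining pairs. We complete it to a set $C \subset V$ of six agents that avoids $s''$, $D_s$, $D_{s'}$, and $D_{s''}$. We split $C$ into $P,A,B,Y$, with $s \in B$ and $s' \in Y$, and let $W = \{0\} \cup (V \setminus C)$.

After a reflection, if necessary, $V \setminus (C \cup \{v\})$ is left in $\varphi_v$, for each $v \in \{s,s',s''\}$. By the second inequality in (\ref{eq:spare}), $W \setminus \{v\}$ is pinned in $h_v$. By the first inequality, applied to $s'' \in W$, the set $W$ is pinned in $f$. This proves (i).

For (ii), suppose that $B$ is at the largest location. The other member of $B$ is still there in $h_s$, so $h_s$ serves that location, by Lemma~\ref{l:farthest}. By (\ref{eq:spare}), so does $f$. For $Y$, we use $h_{s'}$.
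\qed\end{proof}

\section{Convex Cost Functions}
\label{s:convex}

\begin{theorem}\label{th:convex}
Let $k \geq 3$ and $n \geq k+40$, and let $c$ be a regular convex cost function. Then no randomized group strategyproof mechanism for $k$-Facility Location on the line has a bounded approximation ratio for {\sc Max Cost} or for {\sc Social Cost}.
\end{theorem}

Suppose that such a mechanism exists. It is a convex $k$-rule, so we obtain the convex $3$-rule $f$ and the sets $W,P,A,B,Y$ of Lemma~\ref{l:pins}. By Lemma~\ref{l:wall}(i), no wall rule below has a sticky point. We merge $P$ into $A$, and keep $W$ at $0$ throughout.

\subsection{Step 1: A Pair Between Two Walls}

Let $\beta_M(i)$ be the cost of $B$ in $f$ when $A$, $B$, and $Y$ are at $i$, $i+1$, and $M$, respectively. We fix an integer $K \geq 2$, and take two far limits as $M \to \infty$.

In the first limit, $Y$ is far and there is no shift. This is a $2$-rule in which $W$ is pinned. The profile with $A$ at $K$ and $B$ at $K+1$ is close, so $B$ is served, by Lemma~\ref{l:farthest}(i). Hence, $\lim_M \beta_M(K) = 0$.

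In the second limit, $W$ is far and the other agents are shifted by $M$. Any fixed profile of these agents is close after a sufficiently large shift. So, by Lemma~\ref{l:pins}(ii), the limit serves $Y$ whenever it is rightmost. With $Y$ at $0$, we obtain a reflected wall rule. If $A$ is at $-K-1$ and $B$ is at $-K$, Lemma~\ref{l:farthest}(i) places the free facility at $A$. Hence, $\lim_M \beta_M(M-K-1) = c(1)$.

Therefore, there is an integer $M_K>2K+2$ with $\beta_{M_K}(K) < c(1/2) < \beta_{M_K}(M_K-K-1)$. So there is an integer $\xi_K$, with $K+1 \leq \xi_K \leq M_K-K-1$, such that
\begin{equation}\label{eq:switch}
\beta_{M_K}(\xi_K-1) \leq c(1/2) < \beta_{M_K}(\xi_K)\,.
\end{equation}

\subsection{Step 2: A Facility Inside the Pair}

We now let $K \to \infty$, and take the far limit with $W$ at $0$, $Y$ at $M_K$, and shift $\xi_K$. This is a $1$-rule for $A$ and $B$. By Lemma~\ref{l:close}, when they are at $a \leq b$, it places its facility at a point $z(a,b) \in [a,b]$, with no surcharge. By (\ref{eq:switch}), $z(-1,0) \geq -1/2$ and $z(0,1) \leq 1/2$.

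Let $t=z(-1,1)$. Each of the two blocks may report $0$, so $z(-1,0) \leq t \leq z(0,1)$, and thus $|t| \leq 1/2$. Moreover,
\begin{equation}\label{eq:pivot}
z(t-\tfrac14,\,1) = t\,.
\end{equation}
Indeed, if this value were less than $t$, then $A$, located at $-1$, would gain by reporting $t-\frac14$. If it were greater than $t$, then $A$, located at $t-\frac14$, would gain by reporting $-1$.

\subsection{Step 3: A Profitable Deviation}

Finally, let $g$ be the far limit with the same shifts $\xi_K$, in which only $W$ is far. This is a $2$-rule for $A$, $Y$, and $B$. We place these blocks at $t-\frac14$, $t$, and $1$, respectively. For each $K$, the block $Y$ may report $M_K$. By (F1) and (\ref{eq:pivot}), $g$ serves $t$.

On the other hand, as in Step~1, $g$ serves $B$ whenever it is rightmost. So it is a reflected wall rule, with its wall at $1$. The distances of $Y$ and $A$ from the wall are $1-t \geq \frac12$ and $1-t+\frac14$, so the profile is close. By Lemma~\ref{l:farthest}(i), the facilities are at $t-\frac14$ and $1$, and the cost of $t$ is $c(1/4)>0$. This contradiction proves Theorem~\ref{th:convex}. \qed

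\medskip
Together with the guarantee of {\sc Equal Cost} for concave cost functions \cite{FT16}, we obtain:

\begin{corollary}
Let $k \geq 3$, $n \geq k+40$, and $c(d)=d^p$ with $p>0$. A group strategyproof mechanism with a bounded approximation ratio exists if and only if $p \leq 1$.
\end{corollary}

\section{Universally Strategyproof Mechanisms}
\label{s:universal}

In this section, $c$ is any cost function as in Section~\ref{s:prelim}, for example the linear one.

\begin{theorem}\label{th:universal}
Let $k \geq 3$ and $n \geq k+40$. Then no universally strategyproof mechanism for $k$-Facility Location on the line has a bounded approximation ratio for {\sc Max Cost} or for {\sc Social Cost}.
\end{theorem}

Suppose that $F=F_\omega$ is universally strategyproof and has ratio $R$. We first extract the little that this implies about an individual $F_\omega$.

\subsection{Step 1: Fixing the Random Choices}

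A \emph{test} for a $j$-rule is a sequence of rational profiles $\vec{x}^m$ and numbers $\delta_m>0$, such that $c(\rad_j(\vec{x}^m))/c(\delta_m) \to 0$. A deterministic rule \emph{passes} the test if, for infinitely many $m$, every agent of $\vec{x}^m$ has a facility within distance $\delta_m$. We use the following countable family of tests, which is closed under reflection.
\begin{description}
\item[(T1)] For a $2$-rule, the agents form three blocks at $0,a,m$ or at $0,-a,-m$, where $a>0$ is rational, and $\delta_m=m/2$.
\item[(T2)] For a $3$-rule, $\vec{x}^m$ arises from a fixed rational profile with at most three locations by moving a fixed block a distance $1/m$ in a fixed direction, and $\delta_m$ is a fixed positive rational.
\end{description}

\begin{lemma}\label{l:sample}
For almost every $\omega$, there are deterministic rules $f$, $h_s$, $\varphi_s$ that satisfy (\ref{eq:spare}) and pass all tests (T1) and (T2). On rational profiles, they are the limits of $F_\omega$ described in Section~\ref{s:pins}, along a common subsequence of values of $J$.
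\end{lemma}

\begin{proof}
Let $g$ denote any of the finitely many rules to be defined, let $j$ be its number of facilities, and let $\vec{x}$ be a rational profile of its agents. We complete $\vec{x}$ with the far agents at their locations for $J$. Let $\Delta_J(g,\vec{x})$ be the largest distance of one of the $n$ agents to the facilities of $F_\omega$. Then
\[ \Exp[c(\Delta_J(g,\vec{x}))] \leq nR\,c(\rad_j(\vec{x}))\,. \]
In particular, almost surely, $\Delta_J(g,\vec{x})=0$ for all $J$, $g$, and $\vec{x}$ with $\rad_j(\vec{x})=0$.

For each test, we choose indices $m_1<m_2<\cdots$ with $c(\rad_j(\vec{x}^{m_l})) \leq 4^{-l} c(\delta_{m_l})$. There are countably many tests and rational profiles. So we can choose summable weights $\gamma(g,\vec{x})>0$ such that for each test, $\gamma(g,\vec{x}^{m_l})$ is at least a positive constant times $2^{-l}$. Let
\[ \Sigma_J = \sum_{(g,\vec{x})\,:\,\rad_j(\vec{x})>0} \gamma(g,\vec{x})\, \frac{c(\Delta_J(g,\vec{x}))}{c(\rad_j(\vec{x}))}\,. \]
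The expectation of $\Sigma_J$ is bounded in $J$. By Fatou's lemma, $\liminf_J \Sigma_J<\infty$ almost surely. We fix such an $\omega$ and a subsequence along which $\Sigma_J$ is bounded. On rational profiles, we define each $g$ as the limit along this subsequence.

For each $\vec{x}$, $\Delta_J(g,\vec{x})$ is bounded along the subsequence. So each far agent takes a different facility to infinity, and at most $j$ facilities remain. Strategyproofness, unanimity, and (\ref{eq:spare}) pass to the limit. On the profile $\vec{x}^{m_l}$ of a test, the cost of every agent is $O(2^{-l})\,c(\delta_{m_l})$. Hence, the test is passed.

Finally, we extend $g$ to a real profile $\vec{x}$ by taking the limit, as $m \to \infty$, of its outcomes on the profiles $(\lfloor m!\,x_i \rfloor/m!)_i$. This changes nothing on rational profiles. Since all reports are rounded by the same map, the extension preserves the bound on the number of facilities, strategyproofness, unanimity, and (\ref{eq:spare}).
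\qed\end{proof}

We fix these rules and the sets $W,P,A,B,Y$ of Lemma~\ref{l:pins}. The wall rules $h_s$ and $h_{s'}$ have no sticky point. Otherwise, by Lemma~\ref{l:wall}(ii), there would be a rational $a>0$ and three blocks at $0,a,m$ for which the facilities are at $0$ and $a$, for all $m>a$. This would fail a test (T1). Therefore, with $W$ at $0$ and the other agents in $(0,\infty)$, the rule $f$ always serves $W$, and it serves $B$ or $Y$ whenever that block is rightmost.

\subsection{Step 2: A Second Wall Pulls the Facility to the Left}

We keep $W$ at $0$ and $Y$ at $1$, and let $P$, $A$, and $B$ report in $(0,1)$. Then both $0$ and $1$ are served. Measuring distances from $1$, we view $f$ as a wall rule of range $1/2$.

Its sticky points do not accumulate at the wall. If they did, they would do so for a single partition $(A',B')$ of the free agents. By Lemma~\ref{l:wall}(ii), with $A'$ at $1-1/m$ and $B'$ at $2/3$, the facilities would be at $0$, $1-1/m$, and $1$, for all $m>3$. This would fail a test (T2) with $\delta_m=1/4$. Hence, there is some $\tau \in (0,1/2)$ such that the wall rule of range $\tau$ has no sticky point.

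We choose rationals $1-\tau<r<r'<r''<1$, and place $A \cup B$ at $r''$ and $P$ at $1/m$. By (T2), there is a value $q=1/m<r$ for which the free facility lies in $(r',1)$. We keep $P$ at $q$. By (F2), the block $A \cup B$ is served at some point of $(r',1)$. By Lemma~\ref{l:farthest}(ii), it is then served at every $e \in (r,r')$, since these points are farther from the wall. Now we keep $B$ at $e$ and apply Lemma~\ref{l:farthest}(ii) to $A$. We obtain that for every $e \in (r,r')$,
\begin{equation}\label{eq:pull}
\text{$r$ is served when $W,P,A,B,Y$ are at $0,q,r,e,1$, respectively.}
\end{equation}

\subsection{Step 3: Two Facilities for One Pair}

We place $W$ at $0$, $P$ at $q$, $A \cup Y$ at $r$, and $B$ at $e=r+1/m$, where $m$ is large enough that $e<r'$. By Step~1, both $0$ and $e$ are served. Since $Y$ may report $1$, (F1) and (\ref{eq:pull}) imply that $r$ is served as well. Thus, the three facilities are at $0$, $r$, and $e$. The distance of $P$ to the nearest one is $\min\{q,r-q\}$, for all large $m$. So $f$ fails a test (T2). This contradiction proves Theorem~\ref{th:universal}. \qed

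\section{Extensions}
\label{s:extensions}

\subsection{Two Facilities}

For $k=2$, {\sc Two-Extremes} belongs to both classes that we consider. For $c(d)=d^p$, it has a constant ratio for {\sc Max Cost}, and hence a ratio of $O(n)$ for {\sc Social Cost}. Randomization cannot improve the order of the latter bound.

\begin{theorem}\label{th:two}
Let $k=2$ and $n \geq 5$. Every universally strategyproof mechanism has an approximation ratio of at least $(n-4)/4$ for {\sc Social Cost}. If $c$ is regular convex, the same holds for every group strategyproof mechanism.
\end{theorem}

\begin{proof}
We may assume that the ratio is finite. Let $h$ be the mechanism itself, and let $\varphi$ be the limit in which agent $0$ is far. In the universal case, we obtain both from the proof of Lemma~\ref{l:sample}. Then, for almost every $\omega$, $h$ agrees with $F_\omega$ on rational profiles and passes (T1).

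We split the other agents into sets $T$ and $T'$, each of size at least $(n-2)/2$. Let $\vec{x}^+$ have $T \cup \{0\}$ at $0$, one agent of $T'$ at $3$, and the rest at $2$. Let $\vec{x}^-$ be its reflection, with the roles of $T$ and $T'$ exchanged.

If $T$ is left in $\varphi$, then $T \cup \{0\}$ is pinned in $h$, as in Lemma~\ref{l:pins}. The wall rule has no sticky point, by Lemma~\ref{l:wall} and, in the universal case, (T1). By Lemma~\ref{l:farthest}(i), the facilities for $\vec{x}^+$ are at $0$ and $3$. The total cost is then at least $c(1)(n-4)/2$, while the optimum is at most $c(1)$. Otherwise, $T'$ is right, by Lemma~\ref{l:dichotomy}, and the same holds for $\vec{x}^-$. So, on one of the two profiles, the mechanism incurs this cost with probability at least $1/2$.
\qed\end{proof}

\subsection{Trees and Euclidean Spaces}

The definitions of Section~\ref{s:prelim}, and (F1), apply in any metric space. Here, the cost function is linear, and we only assume strategyproofness in expectation.

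\begin{theorem}\label{th:trees}
For all $k \geq 1$ and $\eps>0$, there are a finite tree and an $n$ for which every strategyproof mechanism has an approximation ratio of at least $2k-\eps$ for {\sc Max Cost}. In a Euclidean space of sufficiently high dimension, and for a suitable $n$, the ratio is at least $\sqrt{k}-\eps$.
\end{theorem}

\begin{proof}
We take the complete $m$-ary tree of depth $T$, with edges of length $1$, and start with $m^T$ agents at the root $v_0$. In step $i=0,\ldots,T-1$, the block at $v_i$ splits evenly among the $m$ children of $v_i$. We let $v_{i+1}$ be a child of largest cost in the new profile. By (F1), the split does not decrease the cost of $v_i$.

Let $S$ be any set of at most $k$ points. For all but $k$ children $v$ of $v_i$, no point of $S$ lies on the branch of $v$, and then $\dist(v,S)=\dist(v_i,S)+1$. For the other children, $\dist(v,S) \geq \dist(v_i,S)-1$. So the cost of $v_{i+1}$ exceeds that of $v_i$ by at least $1-2k/m$. In the final profile, the agent at $v_T$ has cost at least $T(1-2k/m)$. All agents are within distance $1$ of the path $v_0,\ldots,v_{T-1}$, so the optimum is at most $1+T/(2k)$. The first claim follows by taking $T$ and $m$ large.

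In $\reals^m$, we perform $T=k$ steps, where the children of $v_i$ are the points $v_i+e_1,\ldots,v_i+e_m$. The final optimum is at most $1$. Fix $\eta \in (0,1)$, $m>k/\eta^2$, and a set $S$ as above. All but $k/\eta^2$ indices $j$ satisfy $|\langle e_j, v_i-z\rangle| \leq \eta\|v_i-z\|$ for all $z \in S$. For these indices, $\|v_i+e_j-z\|^2 \geq (1-\eta)(\|v_i-z\|^2+1)$. Let $u_i$ be the cost of $v_i$ just before step $i$, let $u_k$ be the final cost of $v_k$, and let $\theta=(1-k/(\eta^2 m))\sqrt{1-\eta}$. Averaging over $j$ and applying Jensen's inequality gives $u_{i+1} \geq \theta\sqrt{u_i^2+1}$. Hence, $u_k \geq \theta^k\sqrt{k}$, and $\theta$ can be made arbitrarily close to $1$.
\qed\end{proof}

\section{Open Problems}
\label{s:concl}

Our proofs need the limits with one facility to be deterministic. This suggests two questions. The first is whether a bounded ratio is possible for the cost $d^2$ and $k \geq 3$, if group strategyproofness is relaxed to strategyproofness in expectation. The second concerns mechanisms that are strategyproof in expectation for all cost functions at once. This class contains the universally strategyproof mechanisms, and Theorem~\ref{th:universal} does not cover the rest of it. It would also be interesting to find the smallest $n$ for which our two main theorems hold. Beyond the line, we do not know whether the bound of $2k$ for trees is tight, or whether a constant ratio for {\sc Max Cost} is possible for all $k$ in the Euclidean plane.

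\end{document}
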